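\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\V}{\mathcal V}
\newcommand{\Cl}{\mathcal C}
\newcommand{\dist}{\mathrm d}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{Robustness of scale-free spatial networks: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small {\bf Abstract:}
The spatial preferential attachment network has a power law exponent $\tau>2$ and a parameter $\delta>1$ that controls its long edges. It is robust under percolation if $\tau<2+\frac1\delta$, and non-robust if $\tau>2+\frac1\delta$. Jacob and M\"orters proved the first statement and part of the second, and Gracar and M\"onch recently completed the second. We give a short, self-contained proof of both, in every dimension, working with the finite graphs only. Robustness follows from a union bound along a tree of dyadic cubes. For non-robustness we use that no vertex has more than three neighbours on a shortest path. This allows us to control all the dependent degrees along such a path by one application of Gronwall's inequality.}
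\end{quote}

\medskip
{\footnotesize
\noindent\emph{MSc Classification:} Primary 05C80; Secondary 60K35, 60C05.

\noindent\emph{Keywords:} Spatial network, preferential attachment, robustness, giant component, percolation, geodesic, first moment method.\par}

\tableofcontents

\section{Motivation}

A network is \emph{robust} if a random attack, however severe, leaves behind a component containing a positive fraction of the vertices. In non-spatial preferential attachment networks this property is decided by the exponent $\tau$ of the degree distribution, and the transition is at $\tau=3$, see for example~\cite{DM13}. Such networks have few short cycles. Jacob and M\"orters~\cite{JM15} obtained \emph{clustering} by placing the vertices in $d$-dimensional space, and they discovered in~\cite{JM17} that the geometry can move the transition. If connection probabilities decay like the power $-\delta d$ of the distance, their main theorem gives robustness for $\tau<2+\frac1\delta$, non-robustness for $\tau>3$, and, when $d=1$, non-robustness for $\tau>2+\frac1{\delta-1}$. They conjectured that $2+\frac1\delta$ is always the critical value.

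\medskip
Gracar, L\"uchtrath and M\"orters~\cite{GLM21} confirmed this value for a simplified model, in which edges are independent given the vertices. The original model is harder, because one young vertex can raise the degrees of many old ones at once, so that the edges of a path are positively correlated. Jacob and M\"orters handle this by turning a path into a \emph{quick path}, cutting it into pieces of at most four edges, separating the pieces by the BK inequality, and estimating each type of piece. Gracar and M\"onch~\cite{GM26} proved the conjecture by combining that construction with the skeleton decomposition of~\cite{GLM21}. For the robust phase they refer to~\cite{JM17}. In both phases, the existing proofs analyse an infinite limit graph and then transfer the result to the finite networks.

\medskip
The purpose of this paper is to derive the whole phase diagram, off the critical line, by a short and direct argument. We need no limit graph, no quick paths, no correlation inequality and no reduction to affine attachment rules. No result from the papers above is assumed. We do borrow several of their ideas, and these are identified in Section~\ref{sec:strategy}.

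\section{The spatial preferential attachment model}

We use the model and normalisations of~\cite{JM17}. Let $\T=\R^d/\mathbb Z^d$ be the unit torus with its Euclidean metric~$\dist$, and let $\X$ be a Poisson process of intensity one on $\T\times(0,\infty)$. A point $\x=(x,s)\in\X$ is a vertex with position $x$ and birth time $s$. The graph $G_t$ has vertex set $\X_t=\X\cap(\T\times(0,t])$. When a vertex $\y=(y,u)$ is born, it is joined to each older vertex $\x=(x,s)$ independently with probability
\begin{equation}\label{rule}
\varphi\Big(\frac{u\,\dist(x,y)^d}{f(Z(\x,u-))}\Big),
\end{equation}
and in that case we call $\y$ a \emph{child} of $\x$. The \emph{indegree} $Z(\x,u)$ counts the children of $\x$ born by time $u$. In particular, it is zero for $u\le s$.

\medskip
The \emph{attachment rule} $f\colon\{0,1,\ldots\}\to(0,\infty)$ is nondecreasing, and the \emph{profile function} $\varphi\colon[0,\infty)\to(0,1)$ is nonincreasing. They satisfy
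\[
\lim_{k\to\infty}\frac{f(k)}k=\gamma\in(0,1),\qquad \int_{\R^d}\varphi(|x|^d)\,dx=1.
\]
Either $\varphi$ is regularly varying at infinity with index $-\delta<-1$, or it decays faster than every power, in which case $\delta=\infty$. We only use the standard consequence
\begin{equation}\label{decay}
\lim_{r\to\infty}\frac{\log\varphi(r)}{\log r}=-\delta,
\end{equation}
see~\cite[Theorem~1.5.6]{BGT}. The power law exponent of the network is $\tau=1+\frac1\gamma$, see~\cite{JM15}.

\section{Statement of the main result}

Given $p\in(0,1]$, we declare each vertex \emph{retained} with probability $p$, independently of everything else. This has no effect on the indegrees in~\eqref{rule}. Let $G^p_t$ be the subgraph of $G_t$ induced by the retained vertices, and let $\Cl^p_t$ be its largest component. The network is \emph{robust} if
\[
\lim_{\eps\downarrow0}\,\limsup_{t\to\infty}\,\P\big(|\Cl^p_t|\le\eps t\big)=0\qquad\text{for every }p\in(0,1].
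\]
It is \emph{non-robust} if $|\Cl_t^p|/t\to0$ in probability for some $p\in(0,1]$. For $\delta=\infty$ we read $\frac\delta{1+\delta}$ as one.

\begin{theorem}[\cite{JM17,GM26}]\label{main}
In every dimension $d\ge1$, the network $(G_t)_{t>0}$ is
\begin{itemize}
\item[(a)] robust if $\gamma>\frac{\delta}{1+\delta}$, that is, if $\tau<2+\frac1\delta$;
\item[(b)] non-robust if $\gamma<\frac{\delta}{1+\delta}$, that is, if $\tau>2+\frac1\delta$.
\end{itemize}
\end{theorem}

\begin{rem}
This contains all of~\cite[Theorem~1]{JM17}. Part~(a) is the same in both statements. Parts~(b) and~(c) there assert non-robustness for $\gamma<\frac12$, and for $\gamma<\frac{\delta-1}\delta$ when $d=1$. Each of these conditions implies $\gamma<\frac\delta{1+\delta}$.
\end{rem}

\begin{rem}
The proof of~(b) gives a polynomial bound: there is $c>0$ such that $\E|\Cl_t^p|=O(t^{1-c})$ for all small~$p$. On the other hand, the longer argument for~(a) in~\cite{JM17} also shows that the giant component is unique and has a limiting density, see Proposition~14 there. That refinement is not part of the theorem, and we do not reprove it.
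\end{rem}

\section{Basic tools and proof strategies}\label{sec:strategy}

\subsubsection*{Canonical representation}
Give each pair of vertices an independent uniform mark $\V(\x,\y)\in(0,1)$, and join the pair if its mark is at most~\eqref{rule}. Define
\[
\xi(\x,\y)=\sup\{r\ge0\colon\varphi(r)\ge\V(\x,\y)\},\qquad \sup\emptyset=0 .
\]
If $\y=(y,u)$ is a child of $\x=(x,s)$, then
\begin{equation}\label{reach}
u\,\dist(x,y)^d\le\xi(\x,\y)\,f(Z(\x,u-)).
\end{equation}
Moreover $\P(\xi>r)\le\varphi(r)$, so that $\E[\xi^q]<\infty$ for $0<q<\delta$ by~\eqref{decay}.

\subsubsection*{The Mecke equation}
Write $\P_{\x_0,\ldots,\x_n}$ for the law of the model in which the points $\x_0,\ldots,\x_n$ are added to $\X$, with their own independent marks and retention variables. We call these vertices \emph{prescribed}, and all others \emph{ordinary}. Prescribed vertices always have distinct birth times. The Mecke equation~\cite[Theorem~4.4]{LP} says that, for a nonnegative measurable function $g$ of $n+1$ points and of the marked configuration,
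\begin{equation}\label{mecke}
\E\sum_{\x_0,\ldots,\x_n\in\X\text{ distinct}}g(\x_0,\ldots,\x_n)=\int\E_{\x_0,\ldots,\x_n}\big[g(\x_0,\ldots,\x_n)\big]\,d\x_0\cdots d\x_n .
\end{equation}

\subsubsection*{The growth rate of an indegree}
A vertex of indegree $k$ gains ordinary children at time $u$ at rate
\begin{equation}\label{rate}
\lambda(k,u)=\int_\T\varphi\Big(\frac{u\,\dist(0,y)^d}{f(k)}\Big)dy=\frac{f(k)}u\,I\Big(\frac u{f(k)}\Big)\le\frac{f(k)}u .
\end{equation}
Here $I(v)$ is the integral of $\varphi(|y|^d)$ over the centred cube of volume $v$ in $\R^d$, so $I(v)\uparrow1$ as $v\uparrow\infty$. To be precise, let $\x=(x,s)$ be one of the prescribed vertices, and let $W\ge0$ be a left-continuous process adapted to the growing network. Then, with $\E$ denoting expectation in the model with the prescribed vertices,
\begin{equation}\label{comp}
\E\sum_{(z,u)\text{ ordinary child of }\x}W(u)=\E\int_s^\infty W(u)\,\lambda(Z(\x,u-),u)\,du .
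\end{equation}
This is the Mecke equation for one point, since adding a vertex at time $u$ changes neither $W(u)$ nor $Z(\x,u-)$. It also holds conditionally on the marks of pairs of prescribed vertices, as these are independent of the ordinary vertices and of all other marks.

\subsection{Robustness: strategy of proof}

As in~\cite{JM17}, we link vertices of high degree through common children born in the second half of the time interval. We choose one such vertex, a \emph{hub}, in every dyadic cube of the torus, and try to link it to the hub of the parent cube. Trees of boxes of this kind were used by Gracar and Grauer~\cite{GG22,GG24} for models with conditionally independent edges. The failure probabilities are summable along a branch of the tree, so most hubs are connected to the hub of the whole torus. As the number of hubs is of order $t$, the hubs alone account for a giant component. No independence between different cubes is needed.

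\subsection{Non-robustness: strategy of proof}

\subsubsection*{Geodesics in a larger graph}
We enlarge $G_t^p$ in two ways. First, we keep every edge whose \emph{older} end is retained. Removed vertices can then serve as shortcuts, as they do in the quick paths of~\cite{JM17}. Second, following~\cite{GLM21,GM26}, we add deterministic short edges. We then count geodesics, that is, shortest paths, of the enlarged graph.

\subsubsection*{Dependence between the edges}
A new vertex becomes a child of at most three retained vertices of a geodesic. If we shift all indegrees by a large constant, a bounded number of simultaneous jumps has almost the same effect on their product as the same jumps made one at a time. Hence the product grows in expectation at almost the rate it would have for independent indegrees, and the small loss is absorbed by increasing $\gamma$ slightly. Tracking products of degrees in time is a classical technique, see for example~\cite{Mori}. Its combination with the bound on simultaneous jumps is the main new step in this paper.

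\subsubsection*{Summing over paths}
What remains is a deterministic integral over sequences of points. We bound it by a recursive form of the path decomposition of~\cite{GLM21}, based on the two-connection estimate from that paper. The outcome is that most vertices lie close, in the torus, to the oldest vertex of their component. This rules out a giant component.

\subsubsection*{Summary of notation}
The letters $c,C$ denote positive constants which may change from line to line. No constant depends on $t$. We write $\z\succ\x$ if $\z$ is younger than $\x$. Two elementary calculations are postponed to Section~\ref{sec:appendix}.

\section{Proof of robustness}

Assume $\gamma>\frac\delta{1+\delta}$, so that $\delta<\infty$. Fix $p\in(0,1]$ and $\rho\in(\frac\delta{1+\delta},\gamma)$. Constants in this section may depend on $p$ and $\rho$.

\subsection{Hubs and their connections}

The \emph{dyadic cubes} of generation $n\ge0$ are the $2^{nd}$ half-open cubes of side $2^{-n}$ in the standard partition of $\T$. For $n\ge1$, each is contained in one cube of generation $n-1$, its \emph{parent}. The \emph{size} of a cube is $t$ times its volume. The \emph{hub} $\x_Q$ of a dyadic cube $Q$ is the first retained vertex born in $Q$ after time one.

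\begin{lemma}\label{hubs}
There are $c,C>0$ such that, for every dyadic cube $Q\neq\T$ of size $v\ge1$ with parent $Q'$,
\[
\P\big(\x_Q\text{ and }\x_{Q'}\text{ belong to the same component of }G^p_t\big)\ge1-Cv^{-c}.
\]
\end{lemma}

\begin{proof}
The birth time $s$ of $\x_Q$ is a stopping time with mean $1+\frac t{pv}\le\frac{2t}{pv}$. By the strong Markov property, Lemma~\ref{lower} of the appendix and Jensen's inequality, there are $0<a_1<a_2<1$ such that
\[
\P\big(Z(\x_Q,t/2)<v^\rho\big)\le Cv^{a_1}\,\E\big[(2s/t)^{a_2}\big]\le Cv^{a_1-a_2}.
\]
The same argument applies to $Q'$, which has size $2^dv$. So, except with probability $Cv^{a_1-a_2}$, both hubs are born before time $t/2$ and have indegree at least $v^\rho$ at that time. We condition on a history up to time $t/2$ for which this holds, and we may assume that the hubs are distinct.

Consider a vertex $\z=(z,u)$ with $u\in(t/2,t]$ and $z$ in the cube of volume $v^\rho/t\le1$ centred at the position of $\x_Q$. Its distance to $\x_Q$ is at most $C(v^\rho/t)^{1/d}$, and its distance to $\x_{Q'}$ is at most $C(v/t)^{1/d}$. Since $\inf_{k\ge1}f(k)/k>0$, rule~\eqref{rule} makes $\z$ a child of both hubs whenever
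\[
\V(\x_Q,\z)\le\varphi(L)\quad\text{and}\quad\V(\x_{Q'},\z)\le\varphi(Lv^{1-\rho}),
\]
where $L$ depends only on $d$ and $f$. The number of retained vertices $\z$ with all these properties is Poisson distributed with mean
\[
\tfrac p2\,v^\rho\,\varphi(L)\,\varphi(Lv^{1-\rho})=v^{\rho-\delta(1-\rho)+o(1)}\qquad\text{as }v\to\infty,
\]
by~\eqref{decay}. As $\rho>\delta(1-\rho)$, the probability that there is no such vertex is at most $C/v$.
\end{proof}

\subsection{The giant component}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Let $w\ge1$ and $t\ge2^dw$. Consider the generation of dyadic cubes whose size lies in $[w,2^dw)$. It consists of $N>t/(2^dw)$ cubes, and their hubs are distinct. Apply Lemma~\ref{hubs} to one of these cubes and to its ancestors other than $\T$. The probability that its hub is not connected to $\x_\T$ in $G_t^p$ is at most
\[
\sum_{j\ge0}C(2^{jd}w)^{-c}\le Cw^{-c}.
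\]
If $|\Cl_t^p|\le N/2$, then this happens for at least $N/2$ of the $N$ hubs. Markov's inequality gives
\[
\P\Big(|\Cl^p_t|\le\frac t{2^{d+1}w}\Big)\le 2Cw^{-c}.
\]
Now let $t\to\infty$ and then $w\to\infty$.
\end{proof}

\section{Proof of non-robustness}\label{sec:nonrob}

Assume $\gamma<\frac\delta{1+\delta}$. We choose $\eta\in(1,\delta)$ and $\beta,\alpha$ such that
\begin{equation}\label{param}
\gamma<\beta<\frac\eta{1+\eta},\qquad\beta<\alpha<1,
\end{equation}
and then $\eps\in(0,1/d]$ so small that $\alpha+\eps<1$ and $q:=\eta+\eps<\delta$. Constants in this section do not depend on $p$, and all points lie in $\T\times(0,t]$. For $\x=(x,s)$ and $\y=(y,u)$ put
\[
D(\x,\y)=(s\wedge u)^\beta(s\vee u)^{1-\beta}\,\dist(x,y)^d,\qquad K(\x,\y)=\big(1\vee D(\x,\y)\big)^{-\eta},\qquad\psi(\x)=(t/s)^\alpha .
\]
Given a sequence $(\x_0,\ldots,\x_n)$, we abbreviate $D_i=D(\x_{i-1},\x_i)$.

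\subsection{First moment method based on geodesics}

Define a graph $H_t$ on the full vertex set $\X_t$ by joining $\x$ to a younger vertex $\y$ if and only if
\begin{center}
$\x$ is retained, and in addition $\y$ is a child of $\x$ or $D(\x,\y)\le1$.
\end{center}
Children and indegrees always refer to $G_t$. Clearly $G_t^p$ is a subgraph of $H_t$. Every geodesic $(\x_0,\ldots,\x_n)$ of $H_t$ has the following properties.
\begin{itemize}
\item[(i)] The older end of each of its edges is retained.
\item[(ii)] Every vertex of $H_t$ has at most three neighbours among $\x_0,\ldots,\x_n$.
\item[(iii)] If $j\ge i+2$ and $\x_{i+1},\ldots,\x_{j-1}$ are younger than both $\x_i$ and $\x_j$, then $D(\x_i,\x_j)>1$.
\end{itemize}
Property~(i) holds by definition. Property~(ii) holds because a common neighbour of $\x_i$ and $\x_j$ forces $|i-j|\le2$. In~(iii), both $\x_i$ and $\x_j$ are retained by~(i), so $D(\x_i,\x_j)\le1$ would make them adjacent in $H_t$.

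Property~(iii) involves only positions and birth times. We call a sequence of points with distinct birth times \emph{separated} if it satisfies~(iii), and \emph{rooted} if its first point is its oldest.

\begin{proposition}\label{path}
There is a constant $A$ such that, for all $p\in(0,1]$, $n\ge1$ and $\x_0,\ldots,\x_n$,
\[
\P_{\x_0,\ldots,\x_n}\big((\x_0,\ldots,\x_n)\text{ is a geodesic of }H_t\big)\le(A\sqrt p)^n\prod_{i=1}^n(1\vee D_i)^{-q}.
\]
\end{proposition}

We prove this in Section~\ref{sec:path}. The next lemma sums bounds of this form.

\begin{lemma}\label{sum}
There is a constant $\theta>0$ such that, for every $\x_0$,
\[
\sum_{n\ge1}\int\one\{(\x_0,\ldots,\x_n)\text{ is rooted and separated}\}\prod_{i=1}^n\theta K(\x_{i-1},\x_i)\,d\x_1\cdots d\x_n\le2\psi(\x_0).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{integrals} of the appendix there is a constant $B$ such that
\begin{align}
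\int_{\z\succ\x}K(\x,\z)\psi(\z)\,d\z&\le B\,\psi(\x),\label{onestep}\\
\int_{\z\succ\x,\y}K(\x,\z)K(\z,\y)\,d\z&\le B\,K(\x,\y)\qquad\text{if }D(\x,\y)>1.\label{twostep}
\end{align}
Let $\theta=1/(4B)$, and give a sequence with $n$ steps the weight $\prod_{i=1}^n\theta K(\x_{i-1},\x_i)$. The \emph{total weight} of a family of sequences is obtained by integrating over the free points and summing over $n$. We consider two families.
\begin{itemize}
\item $F_N(\x,\y)$ is the total weight of the separated sequences from $\x$ to $\y$, with $1\le n\le N$ steps, whose inner points are younger than both $\x$ and $\y$.
\item $S_N(\x)$ is the total weight of the rooted separated sequences starting at $\x$, with $0\le n\le N$ steps.
\end{itemize}
We show by induction that $F_N\le2\theta K$ and $S_N\le2\psi$, starting from $F_0=0$ and $S_0=1\le\psi$. Note that a block of consecutive points of a separated sequence is separated.

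A sequence counted by $F_{N+1}(\x,\y)$ can have inner points only if $D(\x,\y)>1$. Cutting it at its oldest inner point $\z$ gives sequences counted by $F_N(\x,\z)$ and $F_N(\z,\y)$. Hence, by~\eqref{twostep},
\[
F_{N+1}(\x,\y)\le\theta K(\x,\y)+\one\{D(\x,\y)>1\}\int_{\z\succ\x,\y}F_N(\x,\z)F_N(\z,\y)\,d\z\le(\theta+4\theta^2B)K(\x,\y),
\]
and $\theta+4\theta^2B=2\theta$. Similarly, cut a sequence counted by $S_{N+1}(\x)$, with at least one step, at its second oldest point $\z$. By~\eqref{onestep},
\[
S_{N+1}(\x)\le1+\int_{\z\succ\x}F_{N+1}(\x,\z)S_N(\z)\,d\z\le1+4\theta B\,\psi(\x)\le2\psi(\x).
\]
The lemma follows by letting $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Let $p$ be so small that $2A\sqrt p\le\theta$. For $\y\in\X_t$, let $R(\y)$ be the torus distance from $\y$ to the oldest vertex $\x_0=(x_0,s)$ of its component in $H_t$. If $\y\ne\x_0$, there is a geodesic $(\x_0,\ldots,\x_n)$ ending at $\y$, and it is rooted and separated. None of its vertices is born before time $s$, so its $i$th edge has length at most $(D_i/s)^{1/d}$. Since $n^{d\eps}\le2^n$, we get
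\[
R(\y)^{d\eps}\le n^{d\eps}\max_{i}\,(D_i/s)^\eps\le2^ns^{-\eps}\prod_{i=1}^n(1\vee D_i)^\eps .
\]
We sum the right hand side over all rooted geodesics. The Mecke equation~\eqref{mecke}, Proposition~\ref{path} and Lemma~\ref{sum}, together with $q-\eps=\eta$, give
\begin{equation}\label{displacement}
\E\sum_{\y\in\X_t}R(\y)^{d\eps}\le\int_0^t2s^{-\eps}(t/s)^\alpha\,ds=\frac{2\,t^{1-\eps}}{1-\alpha-\eps}.
\end{equation}

Partition $\T$ into $k^d$ cubes of side $1/k$, and let $N_Q$ be the number of vertices of $\X_t$ in the cube $Q$. In any component of $H_t$, the vertices with $R(\y)<1/k$ lie in at most $3^d$ cubes. Therefore
\[
|\Cl_t^p|\le3^d\max_QN_Q+k^{d\eps}\sum_{\y\in\X_t}R(\y)^{d\eps}.
\]
Each $N_Q$ is Poisson with mean $tk^{-d}$, so $\E\max_QN_Q\le(\sum_Q\E N_Q^2)^{1/2}=(t^2k^{-d}+t)^{1/2}$. Taking $k=\lceil t^{1/(2d)}\rceil$ and using~\eqref{displacement}, we obtain, for $t\ge1$,
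\[
\E|\Cl_t^p|\le C\big(t^{3/4}+t^{1-\eps/2}\big).
\]
In particular $|\Cl^p_t|/t\to0$ in probability.
\end{proof}

\subsection{Proof of Proposition~\ref{path}}\label{sec:path}

Fix $b\ge1$ so large that
\begin{equation}\label{shift}
e^{6q/b}f(k+3)\le\beta\,(k+b)\qquad\text{for all }k\ge0.
\end{equation}
This is possible because, for $\gamma'\in(\gamma,\beta)$ and large $b$, we have $e^{6q/b}\gamma'\le\beta$ and $f(k+3)\le\gamma'(k+b)$ for all $k$.

We work under $\P_{\x_0,\ldots,\x_n}$ and write $\Gamma$ for the event that $(\x_0,\ldots,\x_n)$ is a geodesic of $H_t$. For $1\le i\le n$, let $\y_i$ be the older of $\x_{i-1}$ and $\x_i$, let $s_i<u_i$ be the birth times of these two vertices, and let $\xi_i=\xi(\x_{i-1},\x_i)$. A vertex occurs at most twice in the list $\y_1,\ldots,\y_n$. Let $J=\{i\colon D_i>1\}$, which is a deterministic set.

\subsubsection*{A product of indegrees}
For $i\in J$ and $0\le u\le t$, put
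\[
Y_i(u)=b+\#\{\text{ordinary children of $\y_i$ born by time }u\wedge u_i\}.
\]
Let $E_u$ be the event that, in the graph $G_u$,
\begin{itemize}
\item no ordinary vertex is a child of $\y_i$ for more than six indices $i\in J$, and
\item no $\y_i$ with $i\in J$ has more than three prescribed children.
\end{itemize}
These events decrease in $u$. On $\Gamma$ every $\y_i$ is retained, so all its children are its neighbours in $H_t$. Property~(ii) therefore gives $\Gamma\subset E_t$. We define
\[
M(u)=\one_{E_u}\prod_{i\in J}Y_i(u)^q .
\]
If $M(u-)>0$ and $u\le u_i$, then $Z(\y_i,u-)\le Y_i(u-)-b+3$. So~\eqref{shift} gives
\begin{equation}\label{dominate}
e^{6q/b}f(Z(\y_i,u-))\le\beta\,Y_i(u-)\qquad\text{if }M(u-)>0,\ i\in J,\ u\le u_i .
\end{equation}

\subsubsection*{Growth of the product}
Let $m(u)$ be the conditional expectation of $M(u)$ given the marks of all pairs of prescribed vertices. It is bounded on $[0,t]$, because the number of ordinary vertices born by time $t$ has finite moments of all orders. We claim that
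\begin{equation}\label{moment}
m(t)\le\prod_{i\in J}b^q\,(u_i/s_i)^{q\beta}.
\end{equation}

The process $M$ is piecewise constant and can increase only at the birth of an ordinary vertex. At such a time $u$, let $\sigma$ be the sum of $q/Y_i(u-)$ over those $i\in J$ for which $Y_i$ jumps. If $E_u$ holds, there are at most six such indices, so $\sigma\le6q/b$. Using $(1+1/y)^q\le e^{q/y}$, we then have
\[
M(u)-M(u-)\le(e^\sigma-1)\,M(u-)\le e^{6q/b}\,\sigma\,M(u-).
\]
If $E_u$ fails, then $M(u)=0$ and the increment is again at most $e^{6q/b}\sigma M(u-)$. Summing over the jumps up to time $v\le t$ gives
\[
M(v)\le b^{q|J|}+\sum_{i\in J}\ \sum_{\substack{(z,u)\text{ ordinary child of }\y_i\\ u\le v\wedge u_i}}\frac{q\,e^{6q/b}}{Y_i(u-)}\,M(u-).
\]
We take conditional expectations using~\eqref{comp}. By~\eqref{rate} and~\eqref{dominate}, the rate at which the $i$th inner sum gains a nonzero term is at most $e^{-6q/b}\beta\,Y_i(u-)/u$. Hence
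\[
m(v)\le b^{q|J|}+\int_0^v m(u)\sum_{i\in J}\frac{q\beta}u\,\one\{s_i<u\le u_i\}\,du ,
\]
and Gronwall's inequality yields~\eqref{moment}.

\subsubsection*{Bound for the geodesic}
Suppose that $\Gamma$ occurs and $i\in J$. Since $D_i>1$, the $i$th edge of the geodesic is an edge of $G_t$. By~\eqref{reach} and~\eqref{dominate},
\[
D_i\,(u_i/s_i)^\beta=u_i\,\dist(x_{i-1},x_i)^d\le\xi_i\,f(Z(\y_i,u_i-))\le\xi_i\,Y_i(t),
\]
where $x_j$ is the position of $\x_j$. Multiplying the $q$th powers of these inequalities, we find
\[
\one_\Gamma\le\one\{\y_1,\ldots,\y_n\text{ are retained}\}\;M(t)\prod_{i\in J}\xi_i^q\,D_i^{-q}\,(s_i/u_i)^{q\beta}.
\]
The first factor on the right is independent of the others. Its mean is at most $p^{n/2}$, as it involves at least $n/2$ distinct vertices. For the other factors, we condition on the marks of pairs of prescribed vertices, apply~\eqref{moment}, and then average over the independent variables $\xi_i$. The result is
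\[
\P_{\x_0,\ldots,\x_n}(\Gamma)\le p^{n/2}\prod_{i\in J}b^q\,\E[\xi^q]\,D_i^{-q}.
\]
This proves the proposition with $A=1\vee b^q\,\E[\xi^q]$, which is finite because $q<\delta$.\qed

\section{Appendix: Auxiliary lemmas}\label{sec:appendix}

The first lemma shows that an indegree is unlikely to grow much more slowly than $(u/s)^\gamma$.

\begin{lemma}\label{lower}
For every $\rho\in(0,\gamma)$ there are $0<a_1<a_2<1$ and $C$ such that, for all $\x=(x,s)$ with $s\ge1$, all $u>0$ and all $v\ge1$,
\[
\P_\x\big(Z(\x,u)<v^\rho\big)\le C\,v^{a_1}(s/u)^{a_2}.
\]
\end{lemma}

\begin{proof}
We may assume $u>s$. Fix $0<a<1\wedge f(0)$ and $a\rho/\gamma<a_1<a_2<a$. The function
\[
h(k)=\prod_{j=0}^{k-1}\Big(1-\frac a{f(j)}\Big)
\]
is positive and decreasing, with $h(0)=1$ and $f(k)(h(k)-h(k+1))=a\,h(k)$. Taking logarithms shows that $h(k)=k^{-a/\gamma+o(1)}$. As $\gamma<1$, it follows that $h(k)\le Cf(k)^{-a}$ for all $k$.

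Choose $L$ with $aI(L)\ge a_2$. For every $k$, either $u/f(k)\ge L$, or $f(k)>u/L$ and hence $h(k)\le Cu^{-a}$. In both cases~\eqref{rate} gives
\[
\lambda(k,u)\big(h(k)-h(k+1)\big)=\frac au\,I\Big(\frac u{f(k)}\Big)\,h(k)\ge\frac{a_2}u\big(h(k)-Cu^{-a}\big).
\]
By~\eqref{comp}, the function $g(u)=\E_\x[h(Z(\x,u))]$ is therefore absolutely continuous on $[s,\infty)$, with $g'(u)\le-\frac{a_2}u(g(u)-Cu^{-a})$ almost everywhere. Thus $(u^{a_2}g(u))'\le Cu^{a_2-a-1}$, and the right hand side is integrable on $[1,\infty)$. Since $g(s)=1$ and $s\ge1$, we obtain $g(u)\le C(s/u)^{a_2}$. Markov's inequality now gives
\[
\P_\x\big(Z(\x,u)<v^\rho\big)\le\frac{g(u)}{h(\lfloor v^\rho\rfloor)}\le C\,v^{a_1}(s/u)^{a_2}.\qedhere
\]
\end{proof}

The second lemma supplies the two integrals used in Section~\ref{sec:nonrob}. Inequality~\eqref{twostep} is the two-connection estimate of~\cite{GLM21}, which also appears in~\cite{GM26}. We include its short proof.

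\begin{lemma}\label{integrals}
If $\eta>1$ and~\eqref{param} holds, then~\eqref{onestep} and~\eqref{twostep} hold for some constant $B$.
\end{lemma}

\begin{proof}
As $\eta>1$, the constant $\kappa=\int_{\R^d}(1\vee|z|^d)^{-\eta}\,dz$ is finite. For $\x=(x,s)$ and $u>s$, scaling gives
\begin{equation}\label{space}
\int_\T K(\x,(z,u))\,dz\le\kappa\,s^{-\beta}u^{\beta-1}.
\end{equation}
So the left hand side of~\eqref{onestep} is at most $\kappa\,s^{-\beta}t^\alpha\int_s^\infty u^{\beta-\alpha-1}\,du=\frac\kappa{\alpha-\beta}\,\psi(\x)$.

For~\eqref{twostep}, we may assume by symmetry that $\x=(x,r)$ and $\y=(y,s)$ with $r\le s$. Every $z\in\T$ is at distance at least $\dist(x,y)/2$ from $x$ or from $y$. We bound the corresponding factor using $K\le D^{-\eta}$, and integrate the other one over $z$ using~\eqref{space}. The left hand side of~\eqref{twostep} is thus at most
\[
\kappa\,2^{d\eta}\,\dist(x,y)^{-d\eta}\,\big(r^{-\beta\eta}s^{-\beta}+s^{-\beta\eta}r^{-\beta}\big)\int_s^\infty u^{\beta-\eta(1-\beta)-1}\,du .
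\]
The second term in the bracket is at most the first, because $r\le s$ and $\eta>1$. By~\eqref{param} we have $\eta(1-\beta)>\beta$, so the integral is a constant multiple of $s^{\beta-\eta(1-\beta)}$. The whole expression is therefore at most a constant multiple of $D(\x,\y)^{-\eta}$, which equals $K(\x,\y)$ when $D(\x,\y)>1$.
\end{proof}

\end{document}
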